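\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[left=3cm,right=3cm,top=3cm,bottom=3cm]{geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}{Lemma}[section]
\newtheorem{corl}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}^1}
\newcommand{\A}{\mathcal{A}}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title{On Schur rings over $\Z_p\times\Z_p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wielandt disproved Schur's conjecture by attaching an $S$-ring over $\Z_p\times\Z_p$ to a partition of the set of subgroups of order $p$. We prove that, up to such repartitioning, there are at most $p^C$ $S$-rings over $\Z_p\times\Z_p$, where $C$ is an absolute constant. In particular, only polynomially many of them have no nontrivial rational basic set. We also show that for infinitely many $p$ there is an $S$-ring over $\Z_p\times\Z_p$ that cannot be obtained from any schurian one by repartitioning.
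\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite group with identity $e$.

\begin{defn}
An \emph{$S$-ring} over $G$ is a subring of $\Z G$ spanned by the class sums of a partition of $G$ that has $\{e\}$ as a class and is preserved by inversion. The classes are its \emph{basic sets}. The $S$-ring is \emph{schurian} if they are the orbits of the stabilizer of $e$ in a permutation group containing the right translations of $G$.
\end{defn}

Schur expected all $S$-rings to be schurian, and the groups for which this is true are called Schur groups. Their study was begun by P\"oschel \cite{Po}. The Schur $p$-groups of odd order were determined by Ryabov \cite{Ry1}, by means of a description of the $S$-rings over $\Z_3\times\Z_{3^n}$. The abelian Schur groups are now all known \cite{Ry2}.

For $p\ge5$ the obstacle to a description like that of \cite{Ry1} is the group $V=\Z_p\times\Z_p$, where Wielandt \cite{Wi1} found the first nonschurian $S$-ring. We regard $V$ as a vector space over $\F_p$ and call its $p+1$ subgroups of order $p$ \emph{lines}. A basic set is \emph{rational} if it is invariant under $\F_p^*$. Every partition of the set of lines defines an $S$-ring all of whose basic sets are rational. This construction gives $p^{(1+o(1))p}$ $S$-rings; the schurian ones among them are described in \cite{AP}, see also \cite{HHP}.

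The remaining $S$-rings over $V$ are poorly understood. Feng and Momihara \cite{FM} excluded nonsymmetric primitive ones with at most four nontrivial basic sets. Burkett and Lewis \cite{BL}, working with supercharacter theories, treated several special types and small primes, and left the general problem open. Our main result concerns all $S$-rings over $V$. It shows that Wielandt's construction is the only reason why there are more than polynomially many of them.

\begin{defn}
Two $S$-rings over $V$ belong to the same \emph{Wielandt family} if they have the same nonrational basic sets.
\end{defn}

The members of a family are obtained from any one of them by partitioning a certain set of lines in all possible ways (Lemma~\ref{family}).

\begin{theo}\label{main}
There is an absolute constant $C$ such that for every prime $p$ the $S$-rings over $\Z_p\times\Z_p$ form at most $p^C$ Wielandt families.
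\end{theo}

Polynomial growth is the right order: for $p\ge5$ the orbits of the cyclic subgroups of order $p+1$ in $SL_2(p)$ give $p(p-1)/2$ different families.

\begin{corl}
At most $p^C$ $S$-rings over $\Z_p\times\Z_p$ have no rational basic set other than $\{0\}$.
\end{corl}

This is special to rank two. For $p\equiv3\pmod4$ the group $\Z_p^3$ has exponentially many skew Hadamard difference sets \cite{Mu}, and each of them defines an $S$-ring without nontrivial rational basic sets.

A natural way to explain Theorem~\ref{main} would be to show that every family contains a schurian $S$-ring. This turns out to be false.

\begin{theo}\label{exotic}
Let $p>19$ be a prime with $p\equiv7\pmod{12}$. Then there is a nonschurian $S$-ring over $\Z_p\times\Z_p$ with three nontrivial basic sets, none of them rational. It is the only member of its Wielandt family.
\end{theo}

Theorem~\ref{main} stops short of a full classification. We do not list the families, and we do not compute $C$.

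The proof starts from a duality between the polynomials of degrees $a$ and $p-1-a$ that are constant on the basic sets. The use of such polynomials goes back to Wielandt's work on groups of degree $p^2$ \cite{Wi2}. When there are many of them, the duality produces a rational function that satisfies a differential equation of bounded size (Section~3). When there are few, we show that their values lie in short lists of an algebraic nature (Section~4). We then count them by the hidden derivative method, introduced recently for Reed--Solomon codes in \cite{BCPZZ,Je} (Section~5). Both theorems are proved in Section~6.

\section{Preliminaries}

Since $C$ may be increased, we assume in the proof of Theorem~\ref{main} that $p$ is large. We identify the lines with the points of $\PP(\F_p)$, the line through $(x,1)$ with $x\in\F_p$. A \emph{form} is a homogeneous polynomial on $V$, and for a form $F$ we write $F(t)=F(t,1)$. Put
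$$u=t^p-t,\qquad [v,w]=v_1w_2-v_2w_1,\qquad K=\overline{\F}_p.$$

For an $S$-ring $\A$ over $V$, let $R$ be the space of complex functions constant on its basic sets. Define $\hat f(w)=\sum_vf(v)\zeta^{[v,w]}$, where $\zeta$ is a primitive $p$th root of unity. We use the following standard facts, see \cite{MP,Wi1}.

\begin{enumerate}
\item A space of functions that contains $1$ and $\delta_0$ and is invariant under $v\mapsto-v$ comes from an $S$-ring if and only if both it and its Fourier transform are closed under pointwise multiplication. In particular, $\hat R$ comes from an $S$-ring $\A'$, the \emph{dual} of $\A$.
\item The group $\F_p^*$ permutes the basic sets (Schur's theorem on multipliers).
\item If a subgroup is a union of basic sets, then the nonempty intersections of a basic set with its cosets all have the same size.
\end{enumerate}

\begin{defn}
A \emph{block} of $\A$ is the set $B$ of all lines that meet a given basic set $X\ne\{0\}$. The stabilizer of $X$ in $\F_p^*$ is denoted by $M_B$ and its index by $k_B$. The block is \emph{rational} if $k_B=1$.
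\end{defn}

By (2), the blocks partition the set of lines. The basic sets over $B$ are the $k_B$ multiples of $X$, and $X$ meets each line of $B$ in one $M_B$-orbit. The Fourier transform of the indicator of a line is a multiple of that indicator. Therefore $\A$ and $\A'$ have the same blocks, although the numbers $k_B$ may differ.

\begin{lemm}\label{family}
Let $\mathcal{N}$ be the union of the blocks that are rational for both $\A$ and $\A'$. The Wielandt family of $\A$ is obtained by replacing these blocks by the classes of an arbitrary partition of $\mathcal{N}$.
\end{lemm}

\begin{proof}
For a character $\chi\ne1$ of $\F_p^*$, the $\chi$-eigenspace of $R$ has a basis of functions with disjoint supports, one for each block with $M_B\le\ker\chi$. The nonrational basic sets determine these eigenspaces, hence those of $\hat R$, and hence the nonrational blocks of $\A'$. So every member of the family has the stated form. Conversely, such a replacement changes $R$ and $\hat R$ in the same way, and both remain closed under pointwise multiplication.
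\end{proof}

\begin{lemm}\label{wreath}
At most $p^3$ $S$-rings over $V$ have a block of size $p$.
\end{lemm}

\begin{proof}
Let $X$ be a basic set over such a block $B$. The remaining line $\ell$ is a union of basic sets. The set $X$ has $p|M_B|$ elements and meets fewer than $p$ cosets of $\ell$. By (3), it is a union of cosets of $\ell$. Thus $\A$ is determined by $\ell$, $M_B$ and $M_{\{\ell\}}$.
\end{proof}

\emph{Until the end of Section~5 we consider only $S$-rings that have no block of size $p$.}

For a divisor $k>1$ of $p-1$, let $I(k)$ be the set of blocks $B$ with $k\mid k_B$. If $0<a<p-1$ and $a$ has order $k$ in $\Z/(p-1)$, put $I_a=I(k)$. For $B\in I_a$ fix a basic set $X$ over $B$. Define $e_B^a:V\to\F_p$ by $e_B^a(\lambda v)=\lambda^a$ for $v\in X$ and $\lambda\in\F_p$, and let it be zero outside the lines of $B$. If $a$ has order $k_B$, then the nonzero level sets of $e_B^a$ are the basic sets over $B$.

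Let $R_a$ be the $\F_p$-span of the functions $e_B^a$, $B\in I_a$. Let $P_a$ be the space of forms of degree $a$ that lie in $R_a$. The corresponding spaces for $\A'$ are $R_a'$ and $P_a'$. Throughout, $b=p-1-a$. For homogeneous functions $f,g$ of degrees $a,b$ put
$$\langle f,g\rangle=\sum_{v}f(v)g(v),\qquad (T_af)(w)=\sum_vf(v)[v,w]^b,$$
where $v$ runs over representatives of the lines. Since $\langle e_B^a,e_B^b\rangle=|B|\ne0$ in $\F_p$, the pairing between $R_a$ and $R_b$ is nondegenerate.

\begin{lemm}\label{dual}
The space $P_b$ is the orthogonal complement of $P_a$ in $R_b$. Moreover, $T_a(R_a)\subseteq P'_b$ and $\dim R_b'=\dim R_a$.
\end{lemm}

\begin{proof}
A form of degree $p-1$ sums to zero over the lines. The spaces of all forms of degrees $a$ and $b$ have total dimension $p+1$, so they are orthogonal complements of each other. The binomial coefficients $\binom bi$ are nonzero in $\F_p$. Hence
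$$T_af=0\quad\Longleftrightarrow\quad f\text{ is a form of degree }a.\eqno(2.1)$$

Let $\omega$ be the Teichm\"uller character. Let $L_a$ be the lattice of functions with values in the $p$-adic integers that are constant on basic sets and satisfy $f(\lambda v)=\omega^a(\lambda)f(v)$. Its reduction modulo $p$ is $R_a$. The operator $T_a$ lifts to
$$(\widetilde T_af)(w)=\sum_vf(v)\,\omega^b([v,w]),$$
and $\hat f=g(\omega^a)\widetilde T_af$, where $g(\omega^a)$ is the Gauss sum. So $\widetilde T_a$ maps $L_a$ into the lattice $L_b'$ of $\A'$, and $\widetilde T_b$ maps $L'_b$ into $L_a$.

The square of the Fourier transform is $p^2$, and $g(\omega^a)g(\omega^b)=\pm p$. Thus $\widetilde T_b\widetilde T_a=\widetilde T_a\widetilde T_b=\pm p$. It follows that both lattices have rank $|I_a|$, that the elementary divisors of $\widetilde T_a$ are $1$ and $p$, and that those of $\widetilde T_b$ are complementary to them. By (2.1), and by symmetry in $a$ and $b$,
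$$\dim P_a+\dim P_b'=|I_a|=\dim P_b+\dim P'_a.$$
Orthogonality gives $\dim P_a+\dim P_b\le|I_a|$ and $\dim P_a'+\dim P_b'\le|I_a|$. So both are equalities. Finally, for $f\in R_a$ the function $T_af$ is a form of degree $b$ that lies in $R_b'$.
\end{proof}

Call $a$ \emph{central} if $1/6\le a/(p-1)\le5/6$. There is a central exponent $j(p-1)/k$ of each order $k>1$. Indeed, take $j=1$ if $k=2$, $j=(k-1)/2$ if $k$ is odd, $j=k/2-1$ if $4\mid k$, and $j=k/2-2$ otherwise.

For a nonempty set $I$ of blocks, let $\mathcal{E}(I)$ be the space of forms of degree $p-1$ that are constant on each block of $I$ and vanish on the other lines. The forms of degree $p-1$ give exactly the functions on lines with zero sum. Hence $\dim\mathcal{E}(I)=|I|-1$.

\begin{lemm}\label{product}
$(1)$ If $I(k)\ne\varnothing$, then its blocks cover more than $(p-1)/6$ lines.

$(2)$ If $1/12\le a/(p-1)\le11/12$ and $|I_a|\ge25$, then $P_a$ and $P_b$ have dimension at least $2$, and the products $FG$ with $F\in P_a$, $G\in P_b$ span $\mathcal{E}(I_a)$.
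\end{lemm}

\begin{proof}
A nonzero element of $P_a$ is nonzero on at least $b+2$ lines, and a nonzero element of $P_b$ on at least $a+2$ lines. For central $a$ of order $k$ one of these spaces is nonzero by Lemma~\ref{dual}. This proves (1).

If $\dim P_a\le1$, then $P_b$ has a nonzero element supported on the two smallest blocks of $I_a$. They contain at most $2(p+1)/25<a+2$ lines, a contradiction. The same applies to $P_b$.

Suppose that the products span a proper subspace of $\mathcal{E}(I_a)$. Then there is a nonconstant function $g$ on $I_a$ with $\langle gF,G\rangle=0$ for all $F,G$. By Lemma~\ref{dual}, multiplication by $g$ preserves $P_a$ and $P_b$. So both split into direct sums over the level sets of $g$, and on each level set at least one of the two summands is nonzero. Since $P_a\ne0\ne P_b$, there are nonzero $F\in P_a$ and $G\in P_b$ supported on different level sets. Then the nonzero form $FG$ of degree $p-1$ vanishes on $p+1$ lines, which is impossible.
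\end{proof}

\section{$S$-rings over $\Z_p\times\Z_p$: the case of many blocks}

This section is devoted to the following statement.

\begin{theo}\label{many}
There is an absolute constant $r_0$ such that the $S$-rings with $|I(k)|\ge r_0$ for some $k>1$ belong to $p^{O(1)}$ Wielandt families.
\end{theo}

We first prove three lemmas. In them $I=I(k)$ and $r=|I|\ge25$. Fibers of a rational function are taken in $\PP(K)$. The first lemma rests on the equality case of the bound $\dim(ST)\ge\dim S+\dim T-1$, which is known (see \cite{BSZ}); we include the short argument.

\begin{lemm}\label{pencil}
There are coprime forms $U,W$ of degree $d\ge1$ and a form $\Delta$, all over $\F_p$, such that $\mathcal{E}(I)$ has the basis $\Delta U^iW^{r-2-i}$, $0\le i\le r-2$. The form $\Delta$ has no zeros on the blocks of $I$. The function $\varphi=U/W$ is constant on each of these blocks and takes different values on different blocks. At most $2d$ lines are not covered by $I$, and
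$$(r-2)d\le p-1,\qquad\deg\Delta\le4d,\qquad\sum_{B\in I}(d-|B|)\le2d.$$
\end{lemm}

\begin{proof}
Take a central $a$ of order $k$ and extend scalars to $K$. Let $s=\dim P_a$ and $s'=\dim P_b$, so that $s+s'=r$. Linearly independent polynomials of degree less than $p$ have nonzero Wronskian. So at some point the orders of vanishing of $P_a$ are $0,\dots,s-1$ and those of $P_b$ are $0,\dots,s'-1$.

Divide each space by its element of highest order. We get spaces $S$ and $T$ containing $1$, with pole orders $0,\dots,s-1$ and $0,\dots,s'-1$ at that point. By Lemma~\ref{product}, $\dim ST=s+s'-1$. Hence the elements of $ST$ of pole order at most $j\le s+s'-2$ form a space of dimension $j+1$. This space lies in $S$ if $j<s$, and in $T$ if $j<s'$. Take $\varphi\in ST$ with a simple pole. Then $\varphi\in S\cap T$, and induction gives
$$S=\langle1,\varphi,\dots,\varphi^{s-1}\rangle,\qquad T=\langle1,\varphi,\dots,\varphi^{s'-1}\rangle.$$
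This yields the required basis over $K$. The field $K(\varphi)$ is generated by quotients of elements of $\mathcal{E}(I)$. By L\"uroth's theorem we can therefore choose $\varphi$, and then $\Delta$, over $\F_p$.

Evaluation at a line of a block $B\in I$ is a nonzero functional on $\mathcal{E}(I)$ that depends only on $B$. Different blocks give nonproportional functionals. This proves the statements on the zeros of $\Delta$ and the values of $\varphi$. In particular, $|B|\le d$.

Let $z$ lines be uncovered. Each of them is a double zero of all products $FG$, so $2z\le\deg\Delta$. Since $p-1=(r-2)d+\deg\Delta$, we have
$$rd\ge\sum_{B\in I}|B|=p+1-z\ge(r-2)d+\tfrac12\deg\Delta.$$
All the inequalities follow.
\end{proof}

\begin{lemm}\label{constant}
Let $h\in K(t)$ have degree at most $cd$. Suppose that after deleting at most $cd$ lines, $h$ is constant on each block of $I$. If $r>15c+8$, then $h\in K(\varphi)$.
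\end{lemm}

\begin{proof}
Otherwise $K(\varphi,h)=K(\psi)$ with $\deg\psi\le d/2$. Every common component of the curves $\varphi(x)=\varphi(y)$ and $h(x)=h(y)$ in $\PP\times\PP$ lies on the curve $\psi(x)=\psi(y)$. By B\'ezout's theorem, the first two curves have at most $2cd^2$ common points outside the third one.

By Lemma~\ref{pencil}, all but at most $4(c+2)$ blocks retain at least $3d/4$ lines after the deletion. Each such block gives at least $(3d/4)(d/4)$ of these common points. Thus $3(r-4c-8)/16\le2c$, a contradiction.
\end{proof}

In the next proof we differentiate an identity for $t^p-t$, as in the theory of polynomials with minimal value sets \cite{CLMS}.

\begin{lemm}\label{fibers}
There is an absolute constant $r_1\ge25$ such that for $r\ge r_1$ the following statements hold:

$(1)$ $E(t)/(u\varphi')\in K(\varphi)$ for every $E\in\mathcal{E}(I)$;

$(2)$ every block of $I$ is a whole fiber of $\varphi$;

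$(3)$ there are only $p^{O(1)}$ possibilities for $\varphi$.
\end{lemm}

\begin{proof}
Let $I=\{B_1,\dots,B_r\}$ and $c_i=\varphi(B_i)$. Composing $\varphi$ with an element of $PGL_2(p)$, we may assume that $c_1=\infty$ and $c_2=0$. Put $\Pi(Y)=\prod_{i\ge3}(Y-c_i)$. The form $E_2=\Delta W^{r-2}\Pi(\varphi)$ is nonzero exactly on the lines of $B_1\cup B_2$. For $i\ge3$ the form
$$E_i=E_2\,\varphi/(\varphi-c_i)\eqno(3.1)$$
is nonzero exactly on the lines of $B_1\cup B_i$.

For $E\in\mathcal{E}(I)$, the poles of the differential $E(t)\,dt/u$ are the points $x\in\PP(\F_p)$ with $E(x)\ne0$. They are simple, with residues $-E(x)$. Hence $\eta=E_2(t)/u$ has degree at most $2d$. If $i\ge3$ and $x\in B_i$ is finite with $\varphi'(x)\ne0$, then the residue of $E_i(t)\,dt/u$ at $x$ is $c_i\eta(x)/\varphi'(x)$. This residue depends only on $i$. By Lemma~\ref{constant}, $\eta/\varphi'\in K(\varphi)$, which proves (1).

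Thus $E_i(t)\,dt/u$ is the pullback of a differential under $\varphi$. Since $d<p$, its set of poles $B_1\cup B_i$ is a union of fibers. This proves (2).

We have $u=\Lambda\,\Pi(\varphi)$ with $\Lambda=\Delta W^{r-2}/\eta$. The function $\Lambda$ has $O(d)$ distinct zeros and poles, so $\lambda=\Lambda'/\Lambda$ has degree $O(d)$. The equation $u''=0$ reads
$$\Pi''(\varphi)+H_1\Pi'(\varphi)+H_2\Pi(\varphi)=0,\qquad H_1=\frac{\varphi''+2\lambda\varphi'}{(\varphi')^2},\quad H_2=\frac{\lambda'+\lambda^2}{(\varphi')^2}.$$
The functions $H_1,H_2$ have degree $O(d)$. Away from their poles, $H_1=-\Pi''(c_i)/\Pi'(c_i)$ on $B_i$ for $i\ge3$. By Lemma~\ref{constant}, $H_1\in K(\varphi)$, and then also $H_2\in K(\varphi)$. So $H_j=h_j(\varphi)$, where $h_1,h_2$ are rational functions over $\F_p$ of bounded degree. We obtain
$$\varphi''=h_1(\varphi)(\varphi')^2-2\lambda\varphi',\qquad\lambda'=h_2(\varphi)(\varphi')^2-\lambda^2.$$
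Choose $t_0\in\F_{p^2}$ that is not a pole of $\varphi,\lambda,H_1,H_2$. The functions $h_1,h_2$ and the values of $\varphi,\varphi',\lambda$ at $t_0$ determine the first $p$ Taylor coefficients of $\varphi$ at $t_0$. These determine $\varphi$, because $2d<p$. This proves (3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{many}]
Let $r_0=6r_1+14$ and $|I(k_0)|\ge r_0$. Let $\varphi$ and $d$ belong to $I(k_0)$. By Lemmas~\ref{product} and~\ref{pencil}, every nonempty $I(k)$ contains at least $(p-1)/(6d)-2\ge r_1$ blocks of $I(k_0)$. So the three lemmas apply to $I(k)$. By (3.1), three blocks determine the field $K(\varphi)$. Hence the same $\varphi$ serves for all $k$. Every nonrational block is a fiber of $\varphi$, and every nonempty $I(k)$ misses at most $2d$ lines.

By the Riemann--Hurwitz formula, at most three fibers have size at most $d/2$. So a set of at most $2d$ points contains at most six fibers. It follows that, given $\varphi$, there are $p^{O(1)}$ possibilities for each $I(k)$. Any two nonempty sets $I(k)$ intersect, so there is a largest $k$ with $I(k)\ne\varnothing$, and it is divisible by all $k_B$. At most six nonrational blocks lie outside this $I(k)$. Therefore $k_B$ takes at most seven values greater than $1$. It remains to show, for a given $k$ with $I(k)\ne\varnothing$ and a central $a$ of order $k$, that there are $p^{O(1)}$ possibilities for the collection of level sets of the functions $e_B^a$, $B\in I(k)$.

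Consider divisors on $\PP$ with rational coefficients, modulo the pullbacks of such divisors under $\varphi$. By Lemma~\ref{fibers}, the divisors of all nonzero forms in all spaces $\mathcal{E}(I(k'))$ have the same class
$$\varepsilon=\Bigl[\dv(d\varphi)+\sum_{x\in\PP(\F_p)}x\Bigr].$$
Put $m=(p-1)/k$ and $j_0=\lceil k/12\rceil$. For $j_0\le j\le k-j_0$ we have $I_{jm}\supseteq I(k)$, so $P_{jm}\ne0$ by Lemma~\ref{product}. Multiplying by an element of $P_{(k-j)m}$, we see that all nonzero elements of $P_{jm}$ have the same divisor class $\delta_j$. Whenever the indices are in this range,
$$\delta_j+\delta_{k-j}=\varepsilon,\qquad\delta_i+\delta_j=\delta_{i+j}.$$

We claim that $\delta_j=(j/k)\varepsilon$. This is clear if $j_0=1$. Let $k\ge13$. The second relation shows that $\delta_{j+1}-\delta_j=\delta_{j_0+1}-\delta_{j_0}$ for $j_0\le j\le k-2j_0-1$. Since $k\ge4j_0+1$, the first relation extends this to the whole range. So $\delta_j$ is an affine function of $j$. It is linear because $\delta_{2j_0}=2\delta_{j_0}$, and the claim follows.

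Thus the divisor class of the elements of $P_a$ is determined by $\varphi$ and $a$. The quotient of two forms of degree $a$ in this class has divisor $\varphi^*Z$ with $\deg Z=0$. The denominators of the coefficients of $Z$ divide $d$. A coefficient can be nonintegral only at a point whose fiber has size at most $d/2$. So these forms lie in at most $d^3$ cosets of $K(\varphi)^*$, and one coset contains all nonzero elements of $P_a$.

For $B\in I(k)$, some element of $P_a$ is nonzero on $B$, because $\Delta$ is. Any form in the same coset that is nonzero on $B$ is then proportional to $e_B^a$ on $B$. Hence the coset determines the level sets of all the $e_B^a$.
\end{proof}

\section{$S$-rings over $\Z_p\times\Z_p$: large blocks}

Here we describe $e_B^a$, up to boundedly many choices at each point, when $B$ contains a positive proportion of all lines.

A \emph{list map} assigns a set $L(x)\subseteq\F_p$ to each $x\in\F_p$. It is \emph{elementary of level $n$} if it has one of the following two forms, where $1\le\nu\le n$:
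\begin{enumerate}
\item[(a)] $L(x)=\{z\in\F_p^*:z^\nu=h(x)\}$, where $h\in\F_p(t)^*$ has at most $n$ distinct zeros and poles in $K$;
\item[(b)] $L(x)=\{z\in\F_p^*:z^\nu=cw^m\text{ for some }w\in\F_p^*\text{ with }\Theta(x,w)=0\}$, where $c\in\F_p^*$, $m\in\Z$, and $\Theta\in\F_p[t,Y]$ has degree at most $n$ and satisfies $\Theta(x,Y)\ne0$ for all $x$.
\end{enumerate}
Let $\mathcal{L}_n$ be the set of pointwise unions of at most $n$ such maps. Exponents matter only modulo $p-1$, so $|\mathcal{L}_n|\le p^{O_n(1)}$. Also $|L(x)|\le n^3$ for $L\in\mathcal{L}_n$. If a function takes its values in the lists of some $L\in\mathcal{L}_n$, then so do its integer powers and nonzero multiples, for other members of $\mathcal{L}_n$.

In the rest of this section all objects depend on an index, and $p\to\infty$. Limits, the symbols $O$ and $o$, and all assertions are understood along a fixed nonprincipal ultrafilter. In particular, a bounded integer may be regarded as fixed.

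\begin{theo}\label{large}
Let $B\in I_a$ and $|B|\ge\beta p$ for a fixed $\beta>0$.

$(1)$ For some fixed $n$ there is $L\in\mathcal{L}_n$ such that $e_B^a(x,1)\in L(x)$ for all but $o(p)$ points $x\in B$.

$(2)$ Suppose that the order of $a$ is a prime tending to infinity, and that $I_a$ contains a block of size $o(p)$. Then $I_a$ covers all but $O(1)$ lines.
\end{theo}

We need a lemma proved by Stepanov's method, with an auxiliary function like that of \cite{HK}. The degree of an element of a function field is the degree of its divisor of poles.

\begin{lemm}\label{stepanov}
Let $\mathbb{L}$ be an extension of $\F_p(t)$ of fixed degree $d$ and of genus $o(p)$. Let $h\in\mathbb{L}$ have degree $O(p)$, and let the places in the support of $\dv h$ have total degree $o(p)$. Suppose that $h$ takes the value $1$ at no fewer than $cp$ places of degree one, where $c>0$ is fixed. Then $h^N=\kappa^{p-1}$ for a fixed $N\ge1$ and some $\kappa\in\mathbb{L}$ of bounded degree.
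\end{lemm}

\begin{proof}
Let $\partial=d/dt$ and $s=t^p$. Put $D_0=\sum e_PP$, where $e_P$ is the ramification index over $\F_p(t)$ and $P$ runs over the ramified places, the poles of $t$, and the zeros and poles of $h$. By the Riemann--Hurwitz formula, $\deg D_0=o(p)$. Induction on $\nu$ shows that the divisor of poles of $h^{-l}\partial^\nu(t^ih^l)$ is at most $i(t)_\infty+\nu D_0$.

Choose an integer $D=o(p)$ with $\deg D_0=o(D)$. Fix a large $n$ and put $M=\lfloor n^2/(2d)\rfloor$. Consider
$$\Phi=\sum_{0\le i<D}\ \sum_{0\le j,l<n}c_{ijl}\,t^is^jh^l,\qquad c_{ijl}\in\F_p.$$
For $0\le\nu<M$ impose the condition $\sum c_{ijl}\,t^jh^{-l}\partial^\nu(t^ih^l)=0$. These amount to at most $(1+o(1))MdD<n^2D$ linear equations, so they have a nonzero solution.

At the given places outside $D_0$ we have $s=t$ and $h=1$. Since $\partial s=0$, the function $\Phi$ vanishes there to order at least $M$. So $\Phi$ has at least $(c-o(1))Mp$ zeros, whereas $\deg\Phi=O(np)$ with a constant independent of $n$. For large $n$ this forces $\Phi=0$.

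Call an element \emph{small} if it has degree $o(p)$. Small elements are closed under the field operations and under $\partial$, and $\partial h/h$ is small. We have found a nontrivial relation $\sum w_{jl}s^jh^l=0$ with small coefficients. Take one with the least number of terms. The element $s$ satisfies no equation of bounded degree with small coefficients, since $\deg s=dp$. So at least two different exponents $l$ occur.

Divide the relation by a term with the least $l$ and apply $\partial$. We get a shorter relation of the same kind, so each quotient of terms has zero derivative and is a $p$th power. As $s$ is a $p$th power, it follows that $wh^N=\kappa^p$ for a small $w\ne0$ and a fixed $N\ge1$. Clearly $\deg\kappa=O(1)$. At all but $o(p)$ of the given places we have $w=\kappa^p=\kappa$. Since $w-\kappa$ is small, it is zero, and $h^N=\kappa^{p-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{large}]
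Let $k$ be the order of $a$, and put $m=(p-1)/k$ and $y(x)=e_B^m(x,1)$. We discard the point $\infty$ from $B$. On $B$ we have $e_B^{jm}(x,1)=y(x)^j$ and $y^k=1$. It suffices to prove (1) for $y$. This is trivial for bounded $k$, so let $k\to\infty$. For fixed $0<\delta<1$ put
$$S(\delta)=\{j:\ 1\le j\le\delta k,\ P_{jm}\ne0\}.$$

\textbf{Case 1: $\lim|S(\delta)|/k>0$ for every $\delta$.} Let $\delta<\beta/3$. For $j\in S(\delta)$, a nonzero element of $P_{jm}$ has too small a degree to vanish on $B$. So there is $F_j\in P_{jm}$ with $F_j(x)=y(x)^j$ on $B$. For the same reason the product $F_iF_j$ depends only on $i+j$.

The divisors of the forms $F_j$, $j\in S(\delta)$, are distinct, and the set $\mathcal{D}$ of these divisors satisfies $|\mathcal{D}+\mathcal{D}|\le2k=O(|\mathcal{D}|)$. Freiman's lemma \cite[Lemma 5.13]{TV} states that a finite set $\mathcal{D}$ of affine dimension $e$ in a real vector space satisfies $|\mathcal{D}+\mathcal{D}|\ge(e+1)|\mathcal{D}|-e(e+1)/2$. The right-hand side is at least $(e+1)|\mathcal{D}|/2$. Hence the $\Q$-span of $\mathcal{D}$ has bounded dimension.

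This dimension does not increase as $\delta$ decreases. So it has a constant value $e$ for all $\delta\le\delta_1$, and the spans for these $\delta$ coincide. Let $S=S(\delta_1)$, and let $Z$ be the set of all zeros of the forms $F_j$, $j\in S$. For each fixed $\delta\le\delta_1$ the span has a basis of $e$ effective divisors of degree at most $\delta p$. Thus $|Z|\le e\delta p$ for all such $\delta$, that is, $|Z|=o(p)$.

The set $S$ has positive density in $\Z/k$. So it generates a subgroup of bounded index $g$, and the undirected Cayley graph of this subgroup has bounded diameter. Consequently the kernel of the map $\Z^S\to\Z/k$ is generated by vectors $(n_j)$ with $\sum|n_j|=O(1)$. For such a vector the function $h=\prod F_j(t)^{n_j}$ has degree $O(p)$ and equals $1$ on $B$, and its zeros and poles lie in $Z\cup\{\infty\}$. By Lemma~\ref{stepanov}, $h$ has $O(1)$ distinct zeros and poles.

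The kernel has finite index, so $e$ of the divisors $\sum n_j\dv F_j$ obtained in this way span the same space as $\mathcal{D}$. We conclude that $|Z|=O(1)$. On $B$ the function $y^g$ is a product of integer powers of the $F_j(t)$. This gives a list map of type (a) and proves (1). If $k$ is prime, then $I_{jm}=I_a$, and every uncovered line lies in $Z$. This proves (2).

\textbf{Case 2: $|S(\delta)|=o(k)$ for some $\delta$.} Call $j$ \emph{good} if $\delta k/2\le j\le\delta k$ and $j\notin S(\delta)$. For good $j$, Lemma~\ref{dual} gives $P_{p-1-jm}=R_{p-1-jm}$. Thus every block of $I_a$ is the support of a form of degree at most $(1-\delta/2)p$. Such a block has size at least $\delta p/2$, so the hypothesis of (2) does not hold in this case. Let $G_j\in\F_p[t]$ be the polynomial of degree at most $(1-\delta/2)p$ that equals $y^{-j}$ on $B$ and $0$ on $\F_p\setminus B$.

Put $\varrho=\lceil2/\delta\rceil$. Let $l\ge2\varrho$ be an integer with $l\cdot(|S(\delta)|+1)=o(k)$, and put $D=\lceil2\varrho p/l\rceil$. We claim that for every $1\le n\le\delta k/(8l)$ there is a nonzero $Q_n\in\F_p[t,Y]$ such that
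$$\deg_YQ_n\le\varrho,\qquad\deg_tQ_n\le D,\qquad Q_n(x,y(x)^{-n})=0\quad(x\in B).\eqno(4.1)$$

By counting, there is $j$ such that $j,j+n,\dots,j+2ln$ are all good. Consider the Hankel matrix $(G_{j+(i+i')n})_{0\le i,i'\le l}$. At every point of $\F_p$ it has rank at most $1$. So its minors of order $\varrho+1$ are divisible by $u^\varrho$. Their degree is at most $(\varrho+1)(1-\delta/2)p<\varrho p$, so they vanish. Thus the matrix has rank at most $\varrho$ over $\F_p(t)$.

Write vectors as polynomials in $Y$. The kernel of the matrix contains a nonzero polynomial $Q'$ with $\deg_YQ'\le\varrho$. Since $\varrho(p+D)<(l+1)(D+1)$, it also contains a nonzero $Q''\in\F_p[t,Y]$ with $\deg_tQ''\le D$. Let $Q_n$ be the greatest common divisor of $Q'$ and $Q''$ in $\F_p(t)[Y]$, normalized to be primitive over $\F_p[t]$. By Gauss's lemma it satisfies both degree bounds. We can write $Q_n=A'Q'+A''Q''$, where $A',A''$ have degree at most $l$ in $Y$. So the $\F_p(t)$-linear functional $Y^i\mapsto G_{j+in}$ kills $Q_n$. Evaluating at $x\in B$ gives (4.1).

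First take $n=1$ and let $l$ tend to infinity slowly. Then $\deg_tQ_1=o(p)$. The polynomial $Q_1$ has at most $\varrho$ irreducible factors. We may ignore those that vanish at only $o(p)$ of the points $(x,y(x)^{-1})$, $x\in B$. Any other factor defines a field $\mathbb{L}=\F_p(t,\alpha)$ of degree at most $\varrho$ over $\F_p(t)$ and of genus $o(p)$, with $\deg\alpha=o(p)$. Discard the $o(p)$ zeros of its leading coefficient and of its discriminant. The remaining points on this factor give at least $cp$ places of degree one, with fixed $c>0$, at which $t=x$ and $\alpha=y(x)^{-1}$.

Let us show that $\deg\alpha=O(p/k)$. Now take $l$ fixed and so large that $\varrho^2D\le cp/4$. The element $Q_n(t,\alpha^n)$ has at least $cp$ zeros, and its degree is at most $\varrho D+\varrho n\deg\alpha$. So it is zero whenever $\varrho n\deg\alpha\le cp/2$. In that case $n\deg\alpha=\deg\alpha^n\le\varrho D$, and hence $\varrho n\deg\alpha\le cp/4$. Thus the numbers $\varrho n\deg\alpha$ with $n\le\delta k/(8l)$ avoid the interval $(cp/4,cp/2]$. They increase in steps of size $o(p)$, so all of them are at most $cp/4$. This gives the required bound.

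Lemma~\ref{stepanov} now applies to $h=\alpha^k$ and yields $\alpha^{kN}=\kappa^{km}$. So $\alpha^N/\kappa^m\in\F_p^*$. Let $\Theta$ be the irreducible polynomial relating $t$ and $\kappa^{-1}$; it has bounded degree. At all but $O(1)$ of our places, $y(x)$ lies in the list of type (b) defined by $\Theta$, $N$, $m$ and a suitable constant. Taking the union over the factors of $Q_1$ proves (1).
\end{proof}

\section{$S$-rings over $\Z_p\times\Z_p$: the case of few blocks}

In this section $r$ is fixed, and implied constants may depend on it.

\begin{theo}\label{few}
The $S$-rings with $|I(k)|<r$ for all $k>1$ belong to $p^{O(1)}$ Wielandt families.
\end{theo}

The proof is given after three lemmas. The first is a special case of the list recovery theorem of Jeronimo \cite{Je}. That theorem combines the interpolation method of Brakensiek, Chen, Putterman, Zhang and Zheng \cite{BCPZZ} with Kopparty's solution of differential equations \cite{Ko}. When all of $\F_p$ is used for evaluation the argument becomes short, and we give it in full.

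\begin{lemm}\label{recovery}
For every $\ell$ there are $\eta>0$ and $C_\ell$ with the following property. If $|L(x)|\le\ell$ for all $x\in\F_p$, then at most $p^{C_\ell}$ polynomials $F\in\F_p[t]$ of degree at most $5p/6$ satisfy $F(x)\in L(x)$ for all but at most $\eta p$ points $x$.
\end{lemm}

\begin{proof}
Put $\theta=5/6$. Choose $J$, and then $\eta$, so that
$$(1-\eta)^{J+2}\prod_{j=0}^J\frac{j+1}{j+\theta}>\ell.\eqno(5.1)$$
This is possible because the infinite product diverges. We look for a polynomial $\Psi(t,Z_0,\dots,Z_J)$ composed of monomials $t^i\prod Z_j^{e_j}$ with
$$i+p\sum e_j(j+\theta)<(1-\eta)Np.$$
For each $x\in\F_p$ and $c\in L(x)$ we require that $\Psi(x+\tau,c+W_0,\dots,c+W_J)$ contain no monomial $\tau^i\prod W_j^{e_j}$ with $i+\sum e_j(j+1)<N$. As $N\to\infty$, uniformly in $p$, the number of unknowns is at least the first of the following quantities, and the number of conditions is at most the second:
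$$(1+o(1))\frac{p\,((1-\eta)N)^{J+2}}{(J+2)!\prod(j+\theta)},\qquad(1+o(1))\frac{p\,\ell N^{J+2}}{(J+2)!\prod(j+1)}.$$
By (5.1), a nonzero $\Psi$ exists for some $N$ depending only on $\ell$. We may assume that $p>2N+J$.

Given $F$ as in the statement, substitute
$$Z_j=\sum_{i\le j}u^iF^{(i)}(t)/i!.$$
Then $\deg Z_j\le(j+\theta)p$. For $x\in\F_p$ we have $u=(x-t)+(t-x)^p$. By Taylor's formula, $Z_j-F(x)$ is divisible by $(t-x)^{j+1}$. So the result of the substitution has degree less than $(1-\eta)Np$ and vanishes to order at least $N$ at no fewer than $(1-\eta)p$ points. It is therefore zero.

The substitution is triangular and invertible over $\F_p(t)$. Thus all our polynomials satisfy one equation $\Phi(t,F,F',\dots,F^{(J)})=0$, where $\Phi\ne0$ has degree at most $2N$ in the variables other than $t$.

Differentiate $\Phi$ repeatedly, each time with respect to the highest derivative variable that is present. After at most $2N$ steps we reach a nonzero polynomial in $t$. So for each $F$ some member $\Phi_1$ of this chain vanishes at $F$ and the next one does not. The value of the next member at $F$ is a polynomial of degree less than $Np$, so it is nonzero at some $t_0\in\F_{p^2}$. Differentiating the equation $\Phi_1=0$ with respect to $t$, we can express all derivatives of $F$ at $t_0$ through $F(t_0),\dots,F^{(J)}(t_0)$. They determine $F$, since $\deg F<p$. Hence there are at most $2Np^{2J+4}$ possibilities for $F$.
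\end{proof}

\begin{lemm}\label{forms}
There is a set of $p^{O(1)}$ forms that contains $P_a$ for every $S$-ring and every central $a$ with $|I_a|<r$.
\end{lemm}

\begin{proof}
Let $\eta_n$ be the number given by Lemma~\ref{recovery} for $\ell=n^3+1$. Let $\mathcal{F}_n$ consist of the polynomials $F$ of degree at most $5p/6$ with the following property: for some $n'\le n$ and $L\in\mathcal{L}_{n'}$, we have $F(x)\in L(x)\cup\{0\}$ for all but at most $\eta_{n'}p$ points $x$. Then $|\mathcal{F}_n|\le p^{O_n(1)}$. It suffices to find $n$ such that for $p\ge n$ the set $\mathcal{F}_n$ contains $F(t)$ for all forms $F$ in question.

Otherwise, for each $i$ choose a counterexample with $p\ge i$ and $F(t)\notin\mathcal{F}_i$. Apply the conventions of Section~4 to this sequence. The form $F$ is a linear combination of fewer than $r$ functions $e_B^a$. The blocks of size $o(p)$ can be ignored, and Theorem~\ref{large} applies to each of the others. So $F(t)\in\mathcal{F}_n$ for a fixed $n$ and infinitely many $i$, a contradiction.
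\end{proof}

\begin{lemm}\label{blocks}
If $|I(k)|<r$ for all $k>1$, then the number of nonrational blocks is $O(1)$.
\end{lemm}

\begin{proof}
Take a sequence of $S$-rings in which this number tends to infinity. For any $n$, at most $2n$ blocks have size at least $p/n$, and at most $rn$ blocks have a prime divisor $q\le n$ of $k_B$. So we can choose a block $B'$ of size $o(p)$ and a prime divisor $q$ of $k_{B'}$ that tends to infinity.

By Lemma~\ref{product}, $I(q)$ also contains a block of size at least $(p-1)/(6r)$. By Theorem~\ref{large}, $I(q)$ covers all but $O(1)$ lines. Then the total number of blocks is at most $r+O(1)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{few}]
By Lemma~\ref{blocks}, the numbers $k_B$ take $O(1)$ values. For each value $k>1$ fix a central $a$ of order $k$. It suffices to show that there are $p^{O(1)}$ possibilities for the blocks of $I_a$ together with the level sets of the functions $e_B^a$. The spaces $P_a$ and $P_b$ have dimension less than $r$. By Lemma~\ref{forms} there are $p^{O(1)}$ possibilities for them, so we may regard them as given.

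If $P_a$ vanishes on $B\in I_a$, then $e_B^b\in P_b$ by Lemma~\ref{dual}. So the lines covered by $I_a$ are exactly those on which some element of $P_a\cup P_b$ is nonzero. For nonzero vectors $v,w$ on these lines, write $v\sim w$ if $F(v)=F(w)$ for all $F\in P_a\cup P_b$. For vectors over the same block $B$ this means that $e_B^a(v)=e_B^a(w)$. If equivalent vectors always lie over the same block, then the classes of $\sim$ are the required level sets, and they determine the blocks.

Suppose that $v\sim w$, where $v$ and $w$ lie over different blocks $B$ and $B'$. Define the functions $e_B^a,e_B^b$ and $e_{B'}^a,e_{B'}^b$ by means of the basic sets containing $v$ and $w$. The function $e_B^b/|B|-e_{B'}^b/|B'|$ is orthogonal to $P_a$, so it lies in $P_b$. It therefore takes equal values at $v$ and $w$, which gives $|B|+|B'|=p$. Thus there are just three blocks, the third being a single line, and it remains to count the possibilities for $B$ and $B'$.

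There are $p+1$ choices for the single line. Choose coordinates in which it is $v_2=0$. We have $e_B^b+e_{B'}^b\in P_b$, and similarly $e_B^a+e_{B'}^a\in P_a$. The product of these two forms is $v_2^{p-1}$, so they are multiples of $v_2^b$ and $v_2^a$. By symmetry we may assume that $|B|\le(p-1)/2\le b$. The form $T_ae_B^a$ lies in $P'_b$ by Lemma~\ref{dual}, and up to a nonzero factor it is
$$\sum_{x\in B}(x-t)^b.$$
By Lemma~\ref{forms} applied to $\A'$, there are $p^{O(1)}$ possibilities for this polynomial. It determines the power sums of $B$ of degrees $0,\dots,b$. By Newton's identities they determine $B$, and hence $B'$.
\end{proof}

\section{$S$-rings over $\Z_p\times\Z_p$: proofs of the main results}

\begin{proof}[Proof of Theorem \ref{main}]
The $S$-rings with a block of size $p$ are counted by Lemma~\ref{wreath}. Each of the others satisfies the hypothesis of Theorem~\ref{many} or that of Theorem~\ref{few} with $r=r_0$.
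\end{proof}

The example in Theorem~\ref{exotic} comes from reading (2.1) in the opposite direction.

\begin{lemm}\label{cubic}
Let $p\equiv1\pmod3$ and $a=2(p-1)/3$. Let $F$ be a form of degree $a$ over $\F_p$ with $F(v)^3=1$ for all $v\ne0$. Then the level sets of $F$ are the basic sets of an $S$-ring over $V$.
\end{lemm}

\begin{proof}
Let $f=\omega\circ F$ be the Teichm\"uller lift. Its values on $V\setminus\{0\}$ are cube roots of unity in $\Z[\zeta_3]$. The kernel of the reduction map $\Z[\zeta_3]\to\F_p$ is generated by an element $\pi$ of norm $p$, and we may take $\pi\equiv1\pmod{1-\zeta_3}$.

For $w\ne0$ the number $(\widetilde T_af)(w)$ is a sum of $p$ cube roots of unity. So it is congruent to $1$ modulo $1-\zeta_3$, and in particular it is nonzero. By (2.1) it is divisible by $\pi$. By Parseval's identity, the mean of $|\widetilde T_af|^2$ over $V\setminus\{0\}$ equals $p$. Hence all values of $f_1=\widetilde T_af/\pi$ on $V\setminus\{0\}$ are units congruent to $1$ modulo $1-\zeta_3$, that is, cube roots of unity.

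The function $f$ is even. So the Fourier transform maps the span of $1,\delta_0,f,\bar f$ onto the span of $1,\delta_0,f_1,\bar f_1$. Both spaces are closed under pointwise multiplication, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{exotic}]
Identify $V$ with $\F_{p^2}$ and write $\bar v=v^p$. Let $\gamma$ be a primitive element, and put $\xi=\gamma^{(p^2-1)/3}$ and $\iota=\gamma^{(p^2-1)/4}$. Define a function $g$ on the fourth roots of unity by
$$g(1)=g(\iota)=1,\qquad g(-1)=g(-\iota)=\xi.$$
Since $g(1)+g(-1)=g(\iota)+g(-\iota)$, we have $g(z)=c_0+c_1z+c_2z^{-1}$ for some $c_0,c_1,c_2\in\F_{p^2}$. For $v\ne0$ put
$$F(v)=v^{(p^2-1)/3}\,g\bigl(v^{(p^2-1)/4}\bigr)=(v\bar v)^{(p-1)/3}\Bigl(c_0+c_1(\bar v/v)^{(p+1)/4}+c_2(v/\bar v)^{(p+1)/4}\Bigr).$$
As $(p+1)/4\le(p-1)/3$, this is a form of degree $2(p-1)/3$ in $v$ and $\bar v$. Its values are cube roots of unity and so lie in $\F_p$. Hence it is a form over $\F_p$, and Lemma~\ref{cubic} gives an $S$-ring $\A$. The group $\F_p^*$ permutes the three nontrivial basic sets transitively. So none of them is rational, and $\A$ is alone in its family. Direct calculation shows that one of them is
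$$X=F^{-1}(1)=\{\gamma^j:\ j\equiv0,2,9,11\pmod{12}\}.$$

Suppose that $\A$ is schurian, and let $\Gamma$ be a corresponding permutation group. By Wielandt's theorem \cite{Wi2}, a transitive group of degree $p^2$ is $2$-transitive, or has an imprimitive subgroup of index at most $2$, or has a regular normal Sylow $p$-subgroup. The first case does not occur here. In the second case the stabilizer $\Gamma_0$ preserves a set of between $p$ and $2p-1$ points. This is impossible, since $|X|=(p^2-1)/3$. Therefore $\Gamma_0$ is a subgroup of $GL_2(p)$ of order prime to $p$.

We may take $\Gamma$ to be the full automorphism group of $\A$. Then $\Gamma_0$ contains multiplication by $\gamma^{12}$, whose image in $PGL_2(p)$ has order $(p+1)/4>5$. By Dickson's theorem, a subgroup of $PGL_2(p)$ of order prime to $p$ is cyclic, dihedral, or isomorphic to $A_4$, $S_4$ or $A_5$. So the image of $\Gamma_0$ is cyclic or dihedral, and it normalizes the image of $\langle\gamma^{12}\rangle$. It follows that $\Gamma_0\le\Gamma L_1(p^2)$.

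Thus a subgroup of index at most $2$ in $\Gamma_0$ consists of multiplications. No nonzero translation of $\Z/12$ preserves $\{0,2,9,11\}$, so this subgroup is $\langle\gamma^{12}\rangle$. Hence $|\Gamma_0|\le(p^2-1)/6<|X|$, and $X$ is not an orbit of $\Gamma_0$. This contradiction completes the proof.
\end{proof}

\end{document}
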